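\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp threshold for generic Schr\"odinger evolution]{The sharp threshold for generic Schr\"odinger evolution with rough potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $iu_t=-ku_{xx}+V(x,t)u$ with a bounded real oscillating potential and low-frequency initial data $f$. We prove that the distance between the perturbed and free solutions at time $T$ is at most $CT^{5/6}\|V\|_\infty\|f\|_2$ in mean square over $k$, and that this bound is attained. Thus, potentials of size $T^{-\gamma}$ are negligible for generic $k$ exactly when $\gamma>5/6$. The range known before was $\gamma>23/24$.
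\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

This paper determines how large a rough oscillating potential can be before it affects the Schr\"odinger evolution for a typical dispersion coefficient. The equation is
\begin{equation}\label{eq}
iu_t=-k\Delta u+V(x,t)u,\qquad u(x,0,k)=f(x),\qquad x\in\R,\quad \Delta:=\partial_x^2,
\end{equation}
where $V\in L^\infty(\R^2)$ is real-valued and $k$ runs over a compact interval $I\subset(0,\infty)$ of positive length. Neither $V$ nor $f$ depends on $k$, but both may depend on the large final time $T$. Let $U(t_1,t,k)$ be the unitary propagator from time $t_1$ to time $t$, and put $u_0:=e^{ik\Delta t}f$. The Duhamel formula
\begin{equation}\label{duh}
u(T)-u_0(T)=-i\int_0^T U(t,T,k)V(\cdot,t)u_0(t)\,dt
\end{equation}
gives $\|u(T)-u_0(T)\|_2\le T\|V\|_\infty\|f\|_2$. So a potential of size $T^{-\gamma}$ with $\gamma>1$ is negligible for every $k$.

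Denisov \cite{D} found that one can go below $\gamma=1$ by discarding a small set of $k$. Fix $c\in(0,1)$ and $0<\rho_1<\rho_2$, and let $\Upsilon_T:=[-T/2,T/2]\times[cT,T]$ (our $T$ is the $2\pi T$ of \cite{D}). Assume that
\begin{gather}
\|V\|_\infty\lesssim T^{-\gamma},\qquad \|V\|_{L^\infty(\Upsilon_T^c)}\lesssim T^{-\gamma'}\ \text{ with }\gamma'>1,\label{h1}\\
\supp\widehat V\subset\{\rho_1<|(a,b)|<\rho_2\},\label{h2}\\
\|f\|_2=1,\qquad \|f\|_{L^2(|x|>T)}=o(1),\qquad \supp\widehat f\subset(-\delta,\delta).\label{h3}
\end{gather}
The main theorem of \cite{D} says that $\|u(T)-u_0(T)\|_2\to0$ in measure on $I$ if $\gamma>\gamma_0$ and $\delta=\delta(\rho_1,\rho_2,I)$ is small. Its proof uses wave packets and gives $\gamma_0=23/24$. We know of no later improvement.

Evolution equations with a generic coupling constant were studied earlier in \cite{D1,D0}. For one-dimensional stationary operators, asymptotics at almost every energy were obtained by harmonic analysis, see, e.g., \cite{CK}. One motivation for \eqref{eq} is the spectral theory of multidimensional operators with slowly decaying potentials; see the survey \cite{D2} and the recent counterexample to Simon's $L^2$ conjecture in \cite{BY}.

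Denote
\[
\|g\|_{2,2}:=\Bigl(\int_I\int_\R|g(x,k)|^2dx\,dk\Bigr)^{1/2},\qquad \Sigma_\delta:=[-2\delta,2\delta]\times\{0\}.
\]
Our main result is the following estimate.

\begin{theorem}\label{t1}
Let $\delta,\rho>0$. Suppose that $V\in L^\infty(\R^2)$ is real-valued, $f\in L^2(\R)$, and
\begin{equation}\label{spec}
\dist(\supp\widehat V,\Sigma_\delta)\ge\rho,\qquad \supp\widehat f\subset[-\delta,\delta].
\end{equation}
Then, for every $T\ge1$,
\begin{equation}\label{upper}
\|u(T)-u_0(T)\|_{2,2}\le C(I,\delta,\rho)\,T^{5/6}\|V\|_\infty\|f\|_2 .
\end{equation}
\end{theorem}

The estimate is optimal up to the constant, even under all the assumptions of \cite{D}.

\begin{theorem}\label{t2}
Fix $I,c,\rho_1,\rho_2$ and any $\delta>0$. There is $c_0>0$ with the following property. For all large $T$ and all $0<\eps\le c_0T^{-5/6}$, there are a real-valued $V$ and a function $f$ that satisfy \eqref{h2}, \eqref{h3},
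\[
\|V\|_\infty\le\eps,\qquad \|V\|_{L^\infty(\Upsilon_T^c)}\le C_NT^{-N}\quad\text{for all }N,
\]
and
\[
\|u(T)-u_0(T)\|_{2,2}\ge c_0\,\eps T^{5/6}.
\]
\end{theorem}

\begin{corollary}\label{cor}
If $\gamma>5/6$ and $\delta<\rho_1/2$, then \eqref{h1}--\eqref{h3} imply
\[
\bigl|\{k\in I:\ \|u(T)-u_0(T)\|_2>T^{-(\gamma-5/6)/2}\}\bigr|\lesssim T^{-(\gamma-5/6)}.
\]
If $\gamma\le5/6$, then for every $\delta>0$ there are $V$ and $f$ satisfying \eqref{h1}--\eqref{h3} such that $\|u(T)-u_0(T)\|_2\gtrsim1$ on a set of $k\in I$ of measure $\gtrsim1$, for all large $T$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{upper} and Chebyshev's inequality. For the second, take $\eps=c_0T^{-5/6}$ in Theorem \ref{t2} and use $\|u(T)-u_0(T)\|_2\le2$.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{t1} requires no localization of $V$ or $f$ in space or time, no upper bound on the frequencies of $V$, and no smallness of $\delta$ beyond \eqref{spec}.\smallskip

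\noindent{\bf Remark.} No point of $\Sigma_\delta$ can be allowed in $\supp\widehat V$. This is a variant of an example in \cite[Section 5]{D}. Take $|a|\le2\delta$, a small constant $\tau>0$, and $V=\tau T^{-1}\cos(ax)$. Let $\|f\|_2=1$ with $\widehat f$ supported in $[-\delta,\delta]$ within distance $\tau/T$ of $a/2$. For large $T$ and every $k\in I$, the term of $u(T)-u_0(T)$ linear in $V$ has norm at least $\tau/4$, and the remainder has norm at most $\tau^2$. In particular, the bound $\rho_1/2$ in Corollary \ref{cor} cannot be increased.\smallskip

The proof has two ingredients. First, the Fourier transform in $1/k$ turns \eqref{eq} into a wave equation in $2+1$ dimensions. This is a version of the classical Eisenhart--Bargmann lift \cite{E,DBKP}. The energy flux through light cones is then bounded for every real $V$, which lets us avoid an expansion in powers of $V$. Second, a Mellin transform reduces one collision to a trilinear oscillatory integral of the type studied in \cite{CLTT}. The gain $T^{-1/6}$ corresponds to the decay $\lambda^{-1/6}$ of such integrals, due to Li \cite{Li} and Xiao \cite{X}, and Lemma \ref{tri} adapts their $TT^*$ argument. A stopping time argument combines the two ingredients without loss.

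Section \ref{s2} states the main estimate and introduces the wave equation. Section \ref{s3} proves a local form of that estimate, and Section \ref{s4} deduces Theorem \ref{t1}. Theorem \ref{t2} is proved in Section \ref{s5}. Two auxiliary lemmas are left to the Appendix.\medskip

{\bf Some notation:}\smallskip

$\bullet$ We use the unitary Fourier transform with kernel $(2\pi)^{-d/2}e^{-i\langle x,\xi\rangle}$. The variables dual to $(x,t)$ are $(a,b)$.

$\bullet$ Inner products are linear in the first entry, and $\langle\lambda\rangle:=(1+\lambda^2)^{1/2}$.

$\bullet$ Constants in $\lesssim$, $\sim$, $O(\cdot)$ depend only on fixed parameters such as $I$ and $\delta$. In a bound containing an exponent $N$, that exponent is arbitrary and the constant may depend on it.

$\bullet$ For $z\in\R$ and $t>0$, we put $S_z(x,t):=(x-z)^2/(4t)$. For a function $h(x,t,s)$, we write $h^z(x,t):=h(x,t,S_z(x,t))$. The symbol $h_s^z$ means $(h_s)^z$, while $\partial_xh^z$ means $\partial_x(h^z)$.

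\section{The main estimate and the lift to the wave equation.}\label{s2}

We separate the two roles of $V$ in \eqref{duh}. For a complex-valued $F\in L^\infty(\R^2)$, let
\[
Q[F]f:=\int_0^TU(t,T,k)F(\cdot,t)e^{ik\Delta t}f\,dt,
\]
where $U$ is still generated by $V$.

\begin{theorem}[The main estimate]\label{main}
Let $K$ be a compact subset of $\{(a,b):ab\ne0\}$ and let $T\ge1$. Suppose that $V$ is real-valued, $\|V\|_\infty\le T^{-5/6}$, $\supp\widehat F\subset K$, and $\supp\widehat f\subset[-\delta,\delta]$. Then
\begin{equation}\label{mainest}
\|Q[F]f\|_{2,2}\le C(K,I,\delta)\,T^{5/6}\|F\|_\infty\|f\|_2 .
\end{equation}
\end{theorem}

Nothing is assumed about $\widehat V$ here. For $V=0$, $Q[F]$ is the one-collision operator of \cite{D}, which is estimated there with the power $T^{7/8+o(1)}$. The proof of Theorem \ref{main} ends in Section \ref{s4}.

\subsection{The lift.}\label{sslift}
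Let $V\in C_c^\infty(\R^2)$ be real-valued. Let $v(x,t,k)$ solve $iv_t=-k\Delta v+Vv$ for $t\in\R$, with $v(\cdot,T,\cdot)\in C_c^\infty(\R\times\operatorname{int}I)$. Then $v$ is smooth and all its derivatives decay rapidly in $x$. Define
\begin{equation}\label{lift}
\psi(x,t,s):=\int_Iv(x,t,k)e^{-is/k}k^{-1/2}dk .
\end{equation}
This is a Schwartz function of $(x,s)$. Since $i\partial_s$ corresponds to multiplication by $1/k$,
\begin{equation}\label{wave}
\Box\psi=-iV\psi_s,\qquad \Box:=\partial_s\partial_t-\partial_x^2 ,
\end{equation}
and $\psi_s$ solves the same equation. The Plancherel theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{pl}
\|\partial_s^n\psi(x,t,\cdot)\|_{L^2\cap L^\infty}\lesssim\|v(x,t,\cdot)\|_{L^2(I)},\qquad n=0,1,2.
\end{equation}
The kernel of $e^{ik\Delta t}$ is $(4\pi ikt)^{-1/2}e^{iS_z(x,t)/k}$. Therefore, for compactly supported $g\in L^2(\R)$ and $t>0$,
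\begin{equation}\label{pair}
\int_I(e^{ik\Delta t}g)(x)\,\overline{v(x,t,k)}\,dk=(4\pi it)^{-1/2}\int g(z)\,\overline{\psi^z(x,t)}\,dz .
\end{equation}
So we have to control the restrictions of $\psi$ to the surfaces $s=S_z$, which are light cones for $\Box$.

\subsection{The energy flux.}

\begin{lemma}\label{flux}
Let $\psi$ be a $C^1$ function of $t\in[t_1,t_2]\subset(0,\infty)$ with values in the Schwartz class in $(x,s)$. Suppose that $\Box\psi=-iV\psi_s+H$ with bounded real $V$. Let $S=\sigma+\min_{z\in E}S_z$, where $\sigma\in\R$ and $E\subset\R$ is finite. Then
\[
\frac{d}{dt}\iint_{\pm(s-S)>0}|\psi_s|^2dx\,ds=\pm\int\bigl|\partial_x[\psi(x,t,S(x,t))]\bigr|^2dx+2\Re\iint_{\pm(s-S)>0}H\overline{\psi_s}\,dx\,ds .
\]
\end{lemma}

\begin{proof}
Since $V$ is real,
\[
\partial_t|\psi_s|^2=2\partial_x\Re(\psi_x\overline{\psi_s})-\partial_s|\psi_x|^2+2\Re(H\overline{\psi_s}).
\]
The function $S=\sigma+\dist(x,E)^2/(4t)$ is smooth in $t$ and locally Lipschitz in $x$, and $\partial_tS=-(\partial_xS)^2$ a.e. Integration over $\{\pm(s-S)>0\}$ produces the boundary term
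\[
\pm\int\Bigl(-\partial_tS\,|\psi_s|^2+2\partial_xS\,\Re(\psi_x\overline{\psi_s})+|\psi_x|^2\Bigr)\Big|_{s=S}dx=\pm\int|\psi_x+\partial_xS\,\psi_s|^2\Big|_{s=S}dx.\qedhere
\]
\end{proof}

\section{Interaction of the wave with the potential on one box.}\label{s3}

Let $V,v,\psi$ be as in Subsection \ref{sslift}. Fix $C_1\ge2$. For $R\ge1$, put
\[
\Omega:=[-R,R]\times[R,4R],\qquad \Omega^*:=[-2R,2R]\times[R/2,5R],\qquad Z:=[-C_1R,C_1R],
\]
and
\begin{equation}\label{M}
\cM^2:=\frac1R\int_I\iint_{\Omega^*}|v|^2dx\,dt\,dk+\sup_{z\in Z}\iint_{\Omega^*}\bigl(|\partial_x\psi^z|^2+|\partial_x\psi_s^z|^2\bigr)dx\,dt .
\end{equation}
This section is devoted to the following bound.

\begin{lemma}\label{local}
Suppose that $\|V\|_\infty\le R^{-5/6}$ and that $Y\in C^\infty(\R^2)$ is supported in $\Omega$. Then
\[
B(z):=\iint t^{-1/2}\,Y_{xxxt}\,\overline{\psi^z}\,dx\,dt\qquad\text{satisfies}\qquad \|B\|_{L^2(Z)}\lesssim R^{-1/6}\|Y\|_{H^3(\R^2)}\,\cM .
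\]
\end{lemma}

By homogeneity, we assume that $\cM=\|Y\|_{H^3}=1$.

\subsection{Localization.}
Take a smooth $\chi(x,t)$ supported in $\Omega^*$ and equal to one on $\Omega$, with derivatives of order $n$ bounded by $C_nR^{-n}$. Let $w:=\chi\psi$.

\begin{lemma}\label{cut}
For $z\in Z$, we have
\begin{equation}\label{c1}
\|\partial_xw^z\|_2+\|\partial_xw_s^z\|_2\lesssim1,\qquad \|(\Box w)^z\|_2\lesssim R^{-1/3}.
\end{equation}
Moreover,
\begin{equation}\label{c2}
\int_Z\|\partial_zS_z\cdot(\Box w_s)^z\|_2^2\,dz\lesssim R^{-2/3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wave}, $\Box w=-i\chi V\psi_s+\chi_t\psi_s-2\chi_x\psi_x-\chi_{xx}\psi$. Also, $(\psi_x)^z=\partial_x\psi^z-\partial_xS_z\,\psi_s^z$, and $|\partial_xS_z|=|\partial_zS_z|\lesssim1$ on $\Omega^*$. Hence, on $\Omega^*$,
\begin{equation}\label{c3}
|(\Box w)^z|\lesssim R^{-5/6}\bigl(|\psi^z|+|\psi_s^z|\bigr)+R^{-1}|\partial_x\psi^z| .
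\end{equation}
By \eqref{pl}, the norms of $\psi^z$ and $\psi_s^z$ in $L^2(\Omega^*)$ are $O(R^{1/2})$. This gives \eqref{c1}.

The bound \eqref{c3} also holds with $(w_s,\psi_s)$ in place of $(w,\psi)$. For fixed $(x,t)$, the map $z\mapsto S_z$ is at most two-to-one. So, for $n=1,2$,
\[
\int_Z|\partial_zS_z|^2\,|(\partial_s^n\psi)^z|^2dz\lesssim\int_\R|\partial_s^n\psi|^2ds\lesssim\int_I|v|^2dk\qquad\text{on }\Omega^*.
\]
The left-hand side of \eqref{c2} is thus $\lesssim R^{-5/3}\cdot R+R^{-2}|Z|\lesssim R^{-2/3}$.
\end{proof}

\subsection{Passing from one cone to another.}
Let $\cH:=L^2(\R^2,|p|^{-1}dp\,dq)$. For $h\in C_c^\infty(\R\times(0,\infty))$, define
\[
\cL h(p,q):=\frac1{2\pi}\iint h(x,t)\,p\,t^{-3/2}e^{-ip(x-q)/t}dx\,dt .
\]
The Plancherel theorem in the variables $(x/t,1/t)$, whose dual variables are $(p,-pq)$, shows that $\|\cL h\|_\cH=\|h\|_2$. The kernel of $\cL$ is homogeneous of degree $-1/2$ in $(p,t)$ and of degree $-3/2$ in $(x-q,t)$. Integration by parts gives
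\begin{equation}\label{ids}
\begin{gathered}
\cL(th_x)=ip\,\cL h,\qquad p\,\partial_p\cL h=\cL\bigl(th_t+\tfrac12h\bigr),\\
q\,\cL(h_x)=\cL\bigl(th_t+xh_x+\tfrac12h\bigr).
\end{gathered}
\end{equation}
For each $z$, we introduce new variables $(\kappa,X)$ by
\begin{equation}\label{chg}
\kappa=\frac{z-q}{p},\quad X=2q-z,\qquad\text{that is,}\qquad p=\frac{z-X}{2\kappa},\quad q=\frac{z+X}2 .
\end{equation}
Since $|\kappa|^{-1}d\kappa\,dX=2|p|^{-1}dp\,dq$, this substitution changes norms in $\cH$ only by a constant factor. In the new variables, the restriction $w^z$ depends slowly on $z$.

\begin{lemma}\label{slow}
Let $\beta(p):=p/(p+iR)$. There are functions $G_z(\kappa,X)$, $z\in Z$, which form an absolutely continuous curve in $\cH$ and satisfy
\begin{gather}
\bigl\|G_z\bigl(\tfrac{z-q}p,2q-z\bigr)+i\beta(p)\cL(\partial_xw^z)(p,q)\bigr\|_\cH\lesssim R^{-1/3},\label{g1}\\
\|G_z\|_\cH\lesssim1,\qquad \int_Z\|\partial_zG_z\|_\cH^2\,dz\lesssim R^{-2/3}.\label{g2}
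\end{gather}
\end{lemma}

\begin{proof}
For $\kappa\ne0$, the function $\Phi:=t^{-1/2}e^{i(s-S_X)/\kappa}$ solves $\Box\Phi=0$. With $p,q$ as in \eqref{chg}, its restriction is $\Phi^z=t^{-1/2}e^{-ip(x-q)/t}$. Put
\[
A_z[w](\kappa,X):=\frac1{2\pi}\iiint_{s>S_z}\Box w\cdot\Phi\,dx\,dt\,ds .
\]
In the coordinates $(x,t,\sigma)$, where $\sigma=s-S_z$, we have
\[
\Box=\mathcal D\partial_\sigma-\partial_x^2,\qquad \mathcal D:=\partial_t+2(\partial_xS_z)\partial_x+\partial_x^2S_z ,
\]
and the transpose of $\mathcal D$ is $-\mathcal D$. As $\Phi=e^{i\sigma/\kappa}\Phi^z$, the equation $\Box\Phi=0$ reads $\mathcal D\Phi^z=-i\kappa\partial_x^2\Phi^z$. Integrating by parts over $\{\sigma>0\}$, we get
\begin{equation}\label{a1}
A_z[w]=\frac1{2\pi}\iint w^z\,\mathcal D\Phi^z=\frac{i\kappa}{2\pi}\iint\partial_xw^z\,\partial_x\Phi^z=\kappa\,\cL(\partial_xw^z).
\end{equation}
The same identity holds for $w_s$. On the other hand, one integration by parts in $s$ gives
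\begin{equation}\label{a2}
A_z[w_s]=-\frac i\kappa A_z[w]-\frac1{2\pi}\iint(\Box w)^z\Phi^z=-i\cL(\partial_xw^z)-\frac1p\cL\bigl(t(\Box w)^z\bigr).
\end{equation}
Define $G_z:=\beta(p)A_z[w_s]$. Note that $|\beta|\le1$ and $|\beta/p|+|\beta'|\le2/R$, and that $t\le5R$ on $\supp\chi$. Then \eqref{a2} and \eqref{c1} imply \eqref{g1} and the first bound in \eqref{g2}.

Now fix $(\kappa,X)$. In $A_z[w_s]$, only the domain of integration depends on $z$, and $\partial_zp=1/(2\kappa)$. Using \eqref{a1} for $w_s$, we obtain
\[
\partial_zG_z=\frac{\beta'(p)}2\,\cL(\partial_xw_s^z)-\frac{\beta(p)}p\,\cL\bigl(t\,\partial_zS_z\,(\Box w_s)^z\bigr).
\]
Thus $\|\partial_zG_z\|_\cH\lesssim R^{-1}+\|\partial_zS_z\,(\Box w_s)^z\|_2$, and \eqref{c2} gives the second bound in \eqref{g2}. Since $G_z(\kappa,X)$ is smooth in $z$, absolute continuity follows from Minkowski's inequality.
\end{proof}

\subsection{An oscillatory integral.}
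Let $\omega(\lambda):=\min(1,\langle\lambda\rangle/R)$. For $L>0$ and $z\in\R$, define a contraction on $L^2(\R^2)$ by
\[
(\Lambda_z^Lg)(\lambda,q):=\omega(\lambda)\,\mathbf 1_{\{0<z-q<2L\}}\,(z-q)^{-i\lambda}\,g(\lambda,2q-z).
\]

\begin{lemma}\label{tri}
For $g,g'\in L^2(\R^2)$,
\[
\iint|z-z'|\,\bigl|\langle\Lambda_z^Lg,\Lambda_{z'}^Lg'\rangle\bigr|^2dz\,dz'\lesssim L^3R^{-1}\|g\|_2^2\|g'\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $z'=z+y$. The inner product vanishes unless $|y|<2L$, and it equals
\[
\frac12\int\omega^2(\lambda)\int\mathsf k_{\lambda,y}\Bigl(\frac{z-X}2\Bigr)g(\lambda,X)\overline{g'(\lambda,X-y)}\,dX\,d\lambda .
\]
Here $\mathsf k_{\lambda,y}(r)=((r+y)/r)^{i\lambda}$ on the interval where both $r$ and $r+y$ lie in $(0,2L)$, and $\mathsf k_{\lambda,y}=0$ elsewhere. On that interval, the second derivative of the phase satisfies
\[
\bigl|\lambda\bigl(r^{-2}-(r+y)^{-2}\bigr)\bigr|\ge2|\lambda y|(2L)^{-3}.
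\]
Van der Corput's lemma for $|\lambda|\ge1$ and the trivial bound for $|\lambda|<1$ give
\[
\|\widehat{\mathsf k_{\lambda,y}}\|_\infty\lesssim L^{3/2}\langle\lambda\rangle^{-1/2}|y|^{-1/2}.
\]
The inner integral is a convolution. By the Plancherel theorem, its product with $|y|^{1/2}$ has $L^2(dz\,dy)$ norm at most $CL^{3/2}\langle\lambda\rangle^{-1/2}\|g(\lambda,\cdot)\|_2\|g'(\lambda,\cdot)\|_2$. Since $\omega^2\langle\lambda\rangle^{-1/2}\le R^{-1/2}$, the Minkowski and Cauchy--Schwarz inequalities in $\lambda$ finish the proof.
\end{proof}

\subsection{Proof of Lemma \ref{local}.}
Put
\begin{gather*}
h_0:=t^{-1/2}Y_{xt}+Rt^{-3/2}Y_t,\\
h_n:=Rt^{-3/2}Y_x+nR^2t^{-5/2}Y\quad(n=1,2),
\end{gather*}
and $\Theta_n:=\cL(\partial_xh_n)$ for $n=0,1,2$. We have $\|h_n\|_{H^1}\lesssim R^{-1/2}$ and $Rh_0=(t\partial_t+\frac12)h_1+h_2$. So the identities \eqref{ids} give $\overline\beta\,\Theta_0=\cL(t^{-1/2}Y_{xxt})$ and
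\begin{equation}\label{theta}
R\,\Theta_0=p\,\partial_p\Theta_1+\Theta_2,\qquad \|\langle q/R\rangle\Theta_n\|_\cH\lesssim R^{-1/2}.
\end{equation}
Since $\psi^z=w^z$ on $\Omega$ and $\cL$ is an isometry,
\[
B(z)=-\langle t^{-1/2}Y_{xxt},\partial_xw^z\rangle=-\langle\Theta_0,\beta\cL(\partial_xw^z)\rangle_\cH .
\]
By \eqref{g1}, $|B(z)|\le|B_1(z)|+CR^{-5/6}$, where
\[
B_1(z):=\iint G_z\Bigl(\frac{z-q}p,2q-z\Bigr)\overline{\Theta_0(p,q)}\,\frac{dp\,dq}{|p|}.
\]
The error term has norm $O(R^{-1/3})$ in $L^2(Z)$, which is acceptable.

Split $B_1$ into four parts according to the signs of $p$ and $z-q$. Reflections of the variables preserve \eqref{g2} and \eqref{theta} and reduce each part to the one with $p>0$ and $q<z$. Call that part $B_2$. The Mellin transform
\[
h^\flat(\lambda,q):=(2\pi)^{-1/2}\int_0^\infty h(p,q)p^{-i\lambda}\frac{dp}p
\]
is unitary from $L^2(\{p>0\},p^{-1}dp\,dq)$ to $L^2(\R^2)$. With $g_z(\lambda,X):=G_z^\flat(-\lambda,X)$, we get
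\[
B_2(z)=\iint_{q<z}(z-q)^{-i\lambda}g_z(\lambda,2q-z)\,\overline{\Theta_0^\flat(\lambda,q)}\,d\lambda\,dq .
\]
By \eqref{theta}, $R\Theta_0^\flat=i\lambda\Theta_1^\flat+\Theta_2^\flat$, and hence $|\Theta_0^\flat|/\omega\le|\Theta_0^\flat|+|\Theta_1^\flat|+|\Theta_2^\flat|$.

Let $L_n:=2^nC_1R$. Write $\Theta_0^\flat/\omega=\sum_{n\ge0}\Xi_n$, where $\Xi_0$ is the restriction to $|q|\le L_0$ and $\Xi_n$, $n\ge1$, is the restriction to $L_{n-1}<|q|\le L_n$. Then $\|\Xi_n\|_2\lesssim2^{-n}R^{-1/2}$, and
\[
B_2(z)=\sum_{n\ge0}\langle\Lambda_z^{L_n}g_z,\Xi_n\rangle,\qquad z\in Z.
\]
By Lemma \ref{tri} and \eqref{g2}, Lemma \ref{stop} from the Appendix applies to a constant multiple of $g_z$, with $D\sim2^nR^{2/3}$ and $\mu\lesssim R^{-1/3}$. Thus $D+D^{3/2}\mu\lesssim2^{3n/2}R^{2/3}$, and
\[
\|B_2\|_{L^2(Z)}\lesssim\sum_{n\ge0}2^{3n/4}R^{1/3}\cdot2^{-n}R^{-1/2}\lesssim R^{-1/6}.
\]
Lemma \ref{local} is proved.\qed

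\section{Non-resonant terms and proofs of the upper bounds.}\label{s4}

\noindent{\it Proof of Theorem \ref{main}.}
We may assume that $T\ge10$ and $\|F\|_\infty=\|f\|_2=1$. By the Duhamel formula, bounded a.e.\ convergence of potentials implies strong convergence of the propagators. So we may also assume that $V\in C_c^\infty(\R^2)$. By duality, it suffices to prove
\begin{equation}\label{dual}
\Bigl|\int_I\int_0^T\!\!\int_\R Fu_0\overline v\,dx\,dt\,dk\Bigr|\lesssim T^{5/6}
\end{equation}
for every $v$ as in Subsection \ref{sslift} with $\|v(t)\|_{2,2}\equiv1$.

Since $ab\ne0$ on $K$, we can write $F=Y_{xxxt}$, where $Y$ is the convolution of $F$ with a fixed Schwartz function. Each derivative of $Y$ is $O(1)$. For dyadic $R\in[1,T]$, choose smooth $\zeta_R(t)$ supported in $[R,4R]\cap[0,T]$, with derivatives bounded uniformly in $R$ and $T$, so that $\sum_R\zeta_R=1$ on $[2,T-1]$. Take $\vartheta\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\vartheta(\cdot-j)=1$. Let
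\[
Y_{R,j}:=\zeta_R(t)\vartheta(x/R-j)Y,\qquad F_{R,j}:=\partial_x^3\partial_tY_{R,j}.
\]
Then $|F_{R,j}|\lesssim1$ and $\|Y_{R,j}\|_{H^3}\lesssim R$. The function $F-\sum_{R,j}F_{R,j}$ is bounded and vanishes for $2\le t\le T-1$, so it contributes $O(1)$ to \eqref{dual}.

Fix $R$, and take $C_1$ and $f_j$ from Lemma \ref{speed}. In the term with $F_{R,j}$, replace $u_0$ by $e^{ik\Delta t}f_j$. By that lemma, the total error over all $j$ is $O(R\cdot R^{-1})$. Let $\Omega_j^*$, $Z_j$, $\cM_j$ be the objects of Section \ref{s3} with $x$ and $z$ translated by $jR$. Since $\|V\|_\infty\le R^{-5/6}$, formula \eqref{pair} and Lemma \ref{local} yield
\[
\sum_j\Bigl|\int_I\iint F_{R,j}\,(e^{ik\Delta t}f_j)\,\overline v\Bigr|\lesssim R^{5/6}\sum_j\|f_j\|_2\,\cM_j\lesssim R^{5/6}\Bigl(\sum_j\cM_j^2\Bigr)^{1/2}.
\]

We claim that $\sum_j\cM_j^2\lesssim1$. For the first term in \eqref{M}, this follows from the bounded overlap of the boxes $\Omega_j^*$. For the second, choose arbitrary $z_j\in Z_j$. Let $j$ run over a finite subset of one residue class modulo a fixed integer larger than $2C_1+4$. The corresponding boxes are disjoint, and $S:=\min_jS_{z_j}$ equals $S_{z_j}$ on $\Omega_j^*$. Apply Lemma \ref{flux} with $H=0$ to $\psi$ and $\psi_s$. Together with \eqref{pl}, it gives
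\[
\sum_j\iint_{\Omega_j^*}\bigl(|\partial_x\psi^{z_j}|^2+|\partial_x\psi_s^{z_j}|^2\bigr)dx\,dt\le\iint\bigl(|\psi_s|^2+|\psi_{ss}|^2\bigr)\Big|_{t=5R}dx\,ds\lesssim1 .
\]
This proves the claim. Summation over dyadic $R\le T$ gives \eqref{dual}.\qed\medskip

The frequencies near the coordinate axes are handled by integration by parts. Consider the open set
\[
\mathcal O:=\{(a,b):\ b+ka(2\xi+a)\ne0\ \text{ for all }k\in I,\ |\xi|\le\delta\}.
\]

\begin{lemma}\label{nonres}
Let $K\subset\mathcal O$ be compact, $\supp\widehat F\subset K$, and $\supp\widehat f\subset[-\delta,\delta]$. Then, uniformly in $k\in I$,
\[
\|Q[F]f\|_2\lesssim(1+T\|V\|_\infty)\|F\|_\infty\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Near $K\times[-\delta,\delta]$, we can write
\[
\frac1{b+ka(2\xi+a)}=\int_{\R^3}\mu_k(y,\tau,y')e^{i(ay+b\tau+\xi y')}dy\,d\tau\,dy',
\]
where $\mu_k$, $k\in I$, is a bounded family of Schwartz functions. Let
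\[
h(x,t):=\int_{\R^3}\mu_k(y,\tau,y')F(x+y,t+\tau)u_0(x+y',t)\,dy\,d\tau\,dy'.
\]
Then $\|h(t)\|_2\lesssim\|F\|_\infty\|f\|_2$, and the same holds for the derivatives of $h$. The operator $i\partial_t+k\Delta$ multiplies $e^{i(ax+bt)}e^{i(\xi x-k\xi^2t)}$ by $-(b+ka(2\xi+a))$. Hence $(i\partial_t+k\Delta)h=-Fu_0$, and
\[
\frac d{dt}U(t,T,k)h(t)=iU(t,T,k)(Fu_0+Vh).
\]
Integrate this over $[0,T]$.
\end{proof}

\noindent{\it Proof of Theorem \ref{t1}.}
If $\|V\|_\infty>T^{-5/6}$, the claim follows from unitarity. So let $\|V\|_\infty\le T^{-5/6}$.

Every point of the coordinate axes outside $\Sigma_\delta$ belongs to $\mathcal O$. By a smooth partition of unity on the Fourier side, Theorem \ref{main} and Lemma \ref{nonres} imply \eqref{mainest} for {\it every} compact $K$ disjoint from $\Sigma_\delta$.

Take $\phi\in C_c^\infty(\R^2)$ equal to one on the unit disc and supported in the disc of radius $2$. Let $V^{(A)}$ have the Fourier transform $\phi(a/A,b/A^2)\widehat V$. Then $\|V^{(A)}\|_\infty\lesssim\|V\|_\infty$, and $V^{(A)}\to V$ in $L^2_{\rm loc}$ as $A\to\infty$. It follows that $Q[V^{(A)}]f\to Q[V]f$. Put $A_0:=\max(1,8\delta)$. By \eqref{spec}, the bound \eqref{mainest} applies to $F=V^{(A_0)}$.

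Next, let $A=2^nA_0$, $n\ge0$, and $F=V^{(2A)}-V^{(A)}$. The norm $\|Q[F]f\|_{2,2}$ does not change if we replace $V,F,f,T$ by
\[
A^{-2}V(x/A,t/A^2),\qquad A^{-2}F(x/A,t/A^2),\qquad A^{-1/2}f(x/A),\qquad A^2T .
\]
The new $V$ is bounded by $(A^2T)^{-5/6}$. The new $\widehat f$ is supported in $[-\frac18,\frac18]$. The new $\widehat F$ is supported in $\{1\le|(a,b)|\le8\}$, which is disjoint from $\Sigma_{1/8}$. Therefore,
\[
\|Q[F]f\|_{2,2}\lesssim(A^2T)^{5/6}A^{-2}\|V\|_\infty\|f\|_2=A^{-1/3}T^{5/6}\|V\|_\infty\|f\|_2 .
\]
Summing in $n$ and recalling \eqref{duh}, we obtain \eqref{upper}.\qed

\section{Resonances for a large set of parameters.}\label{s5}

Here we prove Theorem \ref{t2}. Put
\[
\nu:=T^{-1/3},\qquad W:=T^{2/3},\qquad \theta:=\eps T^{5/6}=\eps(WT)^{1/2}.
\]
The free wave will be a curved beam of width $W$ whose direction depends on $k$. The potential will consist of $\sim\nu^{-2}$ pieces, each concentrated on a $W\times W$ square. Each piece is tuned to the curvature of the beam so that it stays resonant while $k$ varies over an interval of length $\sim\nu$.

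\subsection{The initial data and the potential.}
Fix $k_0\in\operatorname{int}I$, and choose $\eta_0>0$ so that $(\eta_0,-k_0\eta_0^2)$ lies in the annulus \eqref{h2}. Then choose $0<\xi_0<\min(\delta,\eta_0/2,1/(4k_0))$ so small that $(\eta_0-\xi_0,-k_0(\eta_0^2-\xi_0^2))$ lies in it, too. Define
\[
\mathbf c(k,\eta):=\alpha\,\frac{\eta+\xi_0}{\eta-\xi_0}\,\Bigl(2\xi_0,\frac1k\Bigr),
\]
where $\alpha>0$ is such that the second coordinate of $\mathbf c(k_0,\eta_0)$ equals $(1+c)/2$. On a small closed square centered at $(k_0,\eta_0)$, the map $\mathbf c$ is bi-Lipschitz and takes values in the interior of $T^{-1}\Upsilon_T$. Let $(k_j,\eta_j)$ be the points of $\nu\Z^2$ in that square. There are $\sim\nu^{-2}$ of them, and the points $\mathbf c_j:=T\mathbf c(k_j,\eta_j)$ are $\gtrsim W$ apart.

Take $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$, $\varphi\ge\frac12$ on $[-\frac12,\frac12]$, and $\|\varphi\|_2=1$. Let $X_j:=-2\alpha T(\eta_j+\xi_0)$, and define
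\begin{gather*}
\widehat f(\xi):=\nu^{-1/2}\varphi\Bigl(\frac{\xi-\xi_0}\nu\Bigr)e^{i\alpha T(\xi-\xi_0)^2},\qquad
\widehat g_j(\eta):=W^{1/2}\varphi\bigl(W(\eta-\eta_j)\bigr)e^{-iX_j\eta},\\
P_j(x,t):=e^{ik_j\Delta t}g_j\cdot\overline{e^{ik_j\Delta t}f}.
\end{gather*}
A change of variables gives
\begin{equation}\label{Phat}
\widehat P_j\bigl(\eta-\xi,-k_j(\eta^2-\xi^2)\bigr)=\frac{\widehat g_j(\eta)\overline{\widehat f(\xi)}}{2k_j|\eta-\xi|}.
\end{equation}
If the square is small and $T$ is large, $\widehat P_j$ is thus supported in the annulus \eqref{h2} and in $\{a\ge\eta_0/4\}$.

\begin{lemma}\label{decay}
We have $|f(z)|\lesssim|z|^{-N}$ for $|z|\ge4\alpha W$. Moreover,
\[
|P_j(x,t)|\lesssim W^{-1}\langle d/W\rangle^{-N},\qquad d:=|(x,t)-\mathbf c_j| .
\]
\end{lemma}

\begin{proof}
The integral $\cJ(A,B):=\int\varphi(\zeta)e^{i(A\zeta-B\zeta^2)}d\zeta$ is always $O(\langle B\rangle^{-1/2})$, and it is $O(\langle A\rangle^{-N})$ when $|A|\ge4|B|$. We have
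\begin{align*}
|e^{ik_j\Delta t}f|&=(\nu/2\pi)^{1/2}\bigl|\cJ\bigl(\nu(x-2k_j\xi_0t),\,\nu^2(k_jt-\alpha T)\bigr)\bigr|,\\
|e^{ik_j\Delta t}g_j|&=(2\pi W)^{-1/2}\bigl|\cJ\bigl((x-X_j-2k_j\eta_jt)/W,\,k_jt/W^2\bigr)\bigr| .
\end{align*}
Taking $t=0$ in the first formula proves the claim about $f$, because $\nu|z|\gtrsim|z|^{1/2}$ in the stated range.

If $d/T$ is small, then $|k_jt-\alpha T|\sim T$ and the first quantity is $O(W^{-1/2})$. It is always $O(\nu^{1/2})$, so it is $O(W^{-1/2}\langle d/W\rangle^{1/2})$ everywhere. The second quantity is always $O(W^{-1/2})$. The lines $x=2k_j\xi_0t$ and $x=X_j+2k_j\eta_jt$ cross transversally at $\mathbf c_j$. So $(x,t)$ is at distance $\gtrsim d$ from one of them. When $d/W$ is large, the non-stationary bound applies to the corresponding quantity and shows that it is $O(W^{-1/2}(d/W)^{-N})$.
\end{proof}

In particular, $f$ satisfies \eqref{h3}. For real numbers $\tau_j$, put
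\[
V:=c_1\eps W\sum_j\Re(e^{i\tau_j}P_j).
\]
This potential satisfies \eqref{h2}. If the constant $c_1>0$ is small, Lemma \ref{decay} gives
\begin{equation}\label{Vb}
|V|\le\eps\ \text{ on }\R^2,\qquad |V|\lesssim\eps(T+|x|+|t|)^{-N}\ \text{ on }\Upsilon_T^c .
\end{equation}

\subsection{The first collision.}
Let $Q_0[F]f:=\int_\R e^{-ik\Delta t}F(\cdot,t)e^{ik\Delta t}f\,dt$. Then
\[
\widehat{Q_0[F]f}(\eta)=\int\widehat F\bigl(\eta-\xi,-k(\eta^2-\xi^2)\bigr)\widehat f(\xi)\,d\xi .
\]

\begin{lemma}\label{one}
There is $c_2>0$ such that $\|Q_0[P_j]f\|_2\gtrsim1$ whenever $|k-k_j|\le2c_2k_j\nu$.
\end{lemma}

\begin{proof}
Let $\mu:=(k-k_j)/(2k_j)$, so that $|\mu|\le c_2\nu$. By \eqref{Phat},
\[
\widehat{Q_0[P_j]f}(\eta)=\int_{|\xi-\xi_0|\le\nu}\frac{\widehat f(\xi)\,\overline{\widehat f(\xi+h)}\,\widehat g_j(\eta+h)}{2k_j|\eta-\xi|}\,d\xi,\qquad h:=\mu(\eta+\xi).
\]
Consider $\eta$ with $|\eta+\mu(\eta+\xi_0)-\eta_j|\le1/(4W)$. These $\eta$ fill an interval of length $\sim1/W$. Since $\nu^2=1/W$, a small $c_2$ ensures that $|h|\le\nu/4$ and $|\eta+h-\eta_j|\le1/(2W)$ on the domain of integration. Hence the modulus of the integrand is $\gtrsim\nu^{-1}W^{1/2}$ for $|\xi-\xi_0|\le\nu/4$. The phase of the integrand is
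\[
\Psi(\xi)=-\alpha T\bigl(2(\xi-\xi_0)h+h^2\bigr)-X_j(\eta+h).
\]
By the choice of $X_j$,
\[
\Psi'(\xi)=-2\alpha T\mu\bigl(\eta+h-\eta_j+2(\xi-\xi_0)\bigr)=O(c_2T\nu^2).
\]
So $\Psi$ varies by $O(c_2T\nu^3)=O(c_2)$. For small $c_2$, the integral has modulus $\gtrsim W^{1/2}$, and the lemma follows.
\end{proof}

Fix $m\in C_c^\infty(\operatorname{int}I)$ with $0\le m\le1$ and $m=1$ near the projection of our square to the $k$-axis. If the $\tau_j$ are independent and uniform on $[0,2\pi]$, the mean of $\|Q_0[V]f\|_2^2$ is at least $\frac14(c_1\eps W)^2\sum_j\|Q_0[P_j]f\|_2^2$. By Lemma \ref{one}, we can therefore choose the $\tau_j$ so that
\begin{equation}\label{born}
\int m^2\|Q_0[V]f\|_2^2\,dk\gtrsim\eps^2W^2\cdot\nu^{-2}\cdot\nu=\theta^2 .
\end{equation}

\subsection{The remaining collisions.}
We now show that the other collisions change \eqref{born} by $O(\theta^3)$.

As $\supp\widehat V$ is bounded and separated from $\{a=0\}$, we have $V=\partial_xY$, where $Y$ is the convolution of $V$ in $x$ with a fixed real Schwartz function. By \eqref{Vb}, $|Y|\lesssim\eps$ everywhere and $|Y|\lesssim\eps T^{-N}$ for $|x|\ge T$. Take a real $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. Replace $Y$ by $\chi(x/T)\mathbf 1_{[cT,T]}(t)Y$, and replace $V$ by the $x$-derivative of that function. This changes $V$ by $O(\eps)$ in $L^1_tL^\infty_x$. So it changes $u(T)$ and $Q_0[V]f$ by $O(\eps)=o(\theta)$, and it suffices to treat the new $V$. From now on, $t\in[cT,T]$.

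Let $r:=u-u_0$, and define $r_*$ by the second line below:
\begin{align*}
i\partial_tr&=-k\Delta r+Vr+Vu_0,& r(cT)&=0,\\
i\partial_tr_*&=-k\Delta r_*+Vu_0,& r_*(T)&=0 .
\end{align*}
Then $\|r_*(cT)\|_2=\|Q_0[V]f\|_2$. Since $V$ is real, $\frac d{dt}\|r-r_*\|_2^2=-2\Im\langle Vr,r_*\rangle$. Hence
\begin{equation}\label{opt}
\|r(T)\|_2^2=\|Q_0[V]f\|_2^2-2\Im\int_{cT}^T\langle Vr,r_*\rangle\,dt .
\end{equation}
For a function $y(x,t,k)$, put
\[
\widetilde y(x,t,\sigma):=\int y\,e^{-i(\sigma+S_0)/k}m(k)\,dk,\qquad y^\sharp:=\partial_\sigma\widetilde y .
\]
Thus $\widetilde y$ is the lift \eqref{lift} of $k^{1/2}my$, written in the variable $\sigma=s-S_0$. Below, $\partial_x$ is taken at fixed $\sigma$. The Plancherel theorem gives
\begin{equation}\label{pl2}
\iint y_1^\sharp\,\overline{y_2^\sharp}\,dx\,d\sigma=2\pi\int m^2\langle y_1,y_2\rangle\,dk .
\end{equation}

\begin{lemma}\label{apr}
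For $y=r$ and $y=r_*$,
\[
\cE(y):=\sup_t\|y^\sharp\|_{L^2(dx\,d\sigma)}+\sup_\sigma\|\partial_xy^\sharp\|_{L^2(dx\,dt)}\lesssim\theta .
\]
Moreover, there is a constant $C_2$ such that, for every $t$,
\begin{equation}\label{side}
\|r^\sharp\|_{L^2(\sigma<-C_2W)}+\|r_*^\sharp\|_{L^2(\sigma>C_2W)}\lesssim\eps T^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
We need two facts about $u_0^\sharp$. First,
\[
\Bigl(\partial_x-\frac{ix}{2kt}\Bigr)u_0=-\frac i{2kt}e^{ik\Delta t}(xf),
\]
and $\|xf\|_2\lesssim W$ by Lemma \ref{decay}. Therefore
\begin{equation}\label{u1}
\|\partial_xu_0^\sharp\|_{L^2(dx\,d\sigma)}\lesssim W/T .
\end{equation}
Second, $u_0^\sharp=t^{-1/2}\int f(z)M(\sigma+S_0-S_z)\,dz$ with a fixed Schwartz function $M$. For $|x|\le2T$, we have $|S_0-S_z|\lesssim|z|+z^2/T$. Let $|\sigma|\ge C_2W$ with $C_2$ large. Then either $|S_0-S_z|\le|\sigma|/2$, or else $|z|\ge4\alpha W$ and $|z|\gtrsim|\sigma|^{1/2}$. The decay of $M$ and Lemma \ref{decay} give
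\begin{equation}\label{u2}
|u_0^\sharp|\lesssim|\sigma|^{-N}\qquad\text{for }|x|\le2T,\ |\sigma|\ge C_2W .
\end{equation}

Lemma \ref{flux} applies to the lifts of $r$ and $r_*$, with potentials $V$ and $0$ respectively, and with $H=-iVu_0^\sharp$. The flux through $s=S_0+\sigma$ is $\int|\partial_x\widetilde y|^2dx$. For $r$, use the lower sign at $\sigma=-C_2W$ and integrate forward from $t=cT$. For $r_*$, use the upper sign at $\sigma=C_2W$ and integrate backward from $t=T$. In both cases the flux has the favorable sign. So each norm in \eqref{side} is at most $\int\|H\|_{L^2(|\sigma|>C_2W)}dt$, and \eqref{u2} proves \eqref{side}.

The frequencies of $\widetilde y$ in $\sigma$ are bounded, so $y^\sharp$ is the convolution of $\widetilde y$ in $\sigma$ with a fixed Schwartz function. Hence $\sup_\sigma\|\partial_xy^\sharp\|_{L^2(dx\,dt)}\lesssim\sup_\sigma\|\partial_x\widetilde y\|_{L^2(dx\,dt)}$. The sum of the two identities in Lemma \ref{flux} controls the total energy, and then either one controls the flux. We obtain
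\[
\cE(y)^2\lesssim\iint\Bigl|\int Vu_0^\sharp\,\overline{y^\sharp}\,dx\Bigr|\,d\sigma\,dt\lesssim\eps\iiint_{|x|\le2T}\bigl(|\partial_xu_0^\sharp|\,|y^\sharp|+|u_0^\sharp|\,|\partial_xy^\sharp|\bigr),
\]
where we used $V=\partial_xY$. By \eqref{pl2} and \eqref{u2},
\[
\int\|u_0^\sharp\|_{L^2(|x|\le2T,\;cT\le t\le T)}\,d\sigma\lesssim(WT)^{1/2}.
\]
Together with \eqref{u1}, this gives $\cE(y)^2\lesssim\eps\bigl(W+(WT)^{1/2}\bigr)\cE(y)\lesssim\theta\,\cE(y)$. Finally, $\cE(y)<\infty$ because $\widetilde y$ is a Schwartz function of $(x,\sigma)$, uniformly in $t$.
\end{proof}

\noindent{\it Proof of Theorem \ref{t2}.}
By \eqref{pl2},
\[
2\pi\int m^2\int_{cT}^T\langle Vr,r_*\rangle\,dt\,dk=\iiint Vr^\sharp\,\overline{r_*^\sharp}\,dx\,dt\,d\sigma .
\]
By Lemma \ref{apr}, the region $|\sigma|>C_2W$ contributes $O(\eps T\cdot\theta\cdot\eps T^{-N})=O(\theta^3)$. In the region $|\sigma|\le C_2W$, write $V=\partial_xY$ and integrate by parts. There, the $L^2(dx\,dt\,d\sigma)$ norms of $r^\sharp$ and $r_*^\sharp$ are $O(T^{1/2}\theta)$, and those of their $x$-derivatives are $O(W^{1/2}\theta)$. So this region contributes $O(\eps(WT)^{1/2}\theta^2)=O(\theta^3)$ as well. Now \eqref{opt} and \eqref{born} yield
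\[
\|u(T)-u_0(T)\|_{2,2}^2\ge\int m^2\|r(T)\|_2^2\,dk\ge c_3\theta^2-C\theta^3
\]
with $c_3>0$. Since $\theta\le c_0$, it remains to take $c_0$ small.\qed

\section{Appendix.}

\noindent{\it (a) A stopping time lemma.} The next lemma extends an estimate for a fixed vector to a slowly varying one.

\begin{lemma}\label{stop}
Let $Z$ be a compact interval and $D>0$. Let $\Lambda_z$, $z\in Z$, be a strongly measurable family of contractions on a Hilbert space, such that for all $g,g'$
\[
\iint_{Z^2}|z-z'|\,|\langle\Lambda_zg,\Lambda_{z'}g'\rangle|^2dz\,dz'\le D^3\|g\|^2\|g'\|^2 .
\]
Let $g_z$ be an absolutely continuous curve with $\|g_z\|\le1$ and $\int_Z\|\partial_zg_z\|^2dz\le\mu^2$. Then, with an absolute constant $C$,
\[
\int_Z|\langle\Lambda_zg_z,\Xi\rangle|^2dz\le C(D+D^{3/2}\mu)\|\Xi\|^2\qquad\text{for all }\Xi .
\]
\end{lemma}

\begin{proof}
Put $\Gamma(z,z'):=\langle\Lambda_zg_z,\Lambda_{z'}g_{z'}\rangle$. By duality, it is enough to show that
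\[
\iint|\phi(z)\phi(z')\Gamma(z,z')|\,dz\,dz'\lesssim D+D^{3/2}\mu\qquad\text{when }\|\phi\|_{L^2(Z)}=1 .
\]
Since $|\Gamma|\le1$, the region $|z-z'|\le D$ contributes at most $2D$.

Split $Z$ into consecutive intervals $J_1,\dots,J_n$ so that $\int_{J_l}\|\partial_zg_z\|dz$ equals one for $l<n$ and is at most one for $l=n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{len}
\sum_{l<n}|J_l|^{-1}\le\mu^2 .
\end{equation}
If $z_l$ is the left endpoint of $J_l$, then $g_z=g_{z_l}+\int_{J_l}\mathbf 1_{\{\zeta<z\}}\partial_\zeta g_\zeta\,d\zeta$ on $J_l$. Minkowski's inequality and the assumption on $\Lambda_z$ give
\[
\bigl\||z-z'|^{1/2}\,\Gamma\bigr\|_{L^2(J_i\times J_j)}\le4D^{3/2}\qquad\text{for all }i,j .
\]
Let $\phi_i:=\|\phi\|_{L^2(J_i)}$ and $d_{ij}:=\dist(J_i,J_j)$. The part of $J_i\times J_j$ where $|z-z'|>D$ contributes at most $4D^{3/2}\phi_i\phi_j\max(D,d_{ij})^{-1/2}$. The pairs with $|i-j|\le1$ give at most $12D$ in total.

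For the other pairs, define
\[
A_\pm:=\sum_{1<l<n}\phi_{l\mp1}|J_l|^{-1}\mathbf 1_{J_l}.
\]
By H\"older's inequality and \eqref{len},
\[
\|A_\pm\|_{4/3}^{4/3}=\sum_{1<l<n}\phi_{l\mp1}^{4/3}|J_l|^{-1/3}\le\mu^{2/3}.
\]
If $j\ge i+2$, both $J_{i+1}$ and $J_{j-1}$ lie between $J_i$ and $J_j$. So $|z-z'|\le d_{ij}$ on $J_{i+1}\times J_{j-1}$. The Hardy--Littlewood--Sobolev inequality now gives
\[
\sum_{j\ge i+2}\frac{\phi_i\phi_j}{d_{ij}^{1/2}}\le\iint\frac{A_+(z)A_-(z')}{|z-z'|^{1/2}}\,dz\,dz'\lesssim\|A_+\|_{4/3}\|A_-\|_{4/3}\le\mu .
\]
The pairs with $i\ge j+2$ are symmetric.
\end{proof}

\noindent{\it (b) Finite speed of propagation for the free wave.}

\begin{lemma}\label{speed}
There is $C_1=C_1(I,\delta)\ge2$ with the following property. Let $R\ge1$, $\|f\|_2=1$, and $\supp\widehat f\subset[-\delta,\delta]$. Then there are functions $f_j$, $j\in\Z$, supported in $\{|z-jR|\le C_1R\}$, such that $\sum_j\|f_j\|_2^2\lesssim1$ and
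\[
\sum_j\|e^{ik\Delta t}(f-f_j)\|_{L^2(|x-jR|\le R)}^2\lesssim R^{-2},\qquad k\in I,\quad 0\le t\le4R .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-1,1)$ equal to one on $[-\frac12,\frac12]$. Put $\chi_j(z):=\chi((z-jR)/(C_1R))$ and $f_j:=\chi_jf$. The first bound follows from bounded overlap.

Let $P$ be a Fourier multiplier whose symbol lies in $C_c^\infty(-2\delta,2\delta)$ and equals one on $[-\delta,\delta]$. Then
\[
f-f_j=P(1-\chi_j)f+[P,\chi_j]f .
\]
The kernel of $P$ is a Schwartz function and $\sum_j|\chi_j(x)-\chi_j(z)|^2\lesssim|x-z|^2/R^2$. Hence $\sum_j\|[P,\chi_j]f\|_2^2\lesssim R^{-2}$. If $C_1$ is large, non-stationary phase shows that the convolution kernel of $e^{ik\Delta t}P$ is $O(|y|^{-2})$ for $|y|\ge(C_1/2-1)R$. So, for $|x-jR|\le R$,
\[
|e^{ik\Delta t}P(1-\chi_j)f(x)|\lesssim\int_{|y|\ge R}|y|^{-2}|f(x-y)|\,dy .
\]
The right-hand side does not depend on $j$ and has norm $O(R^{-1})$ in $L^2(\R)$.
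\end{proof}

\end{document}
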